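\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\DIM}{DIM}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\tLambda}{\widetilde{\Lambda}}

\begin{document}
\title[Harmonic functions and commutators]
{Harmonic Functions on the Jack Graph of Multiple Partitions: a Proof by Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching graphs, harmonic functions, Jack symmetric functions,
multiple partitions, the Thoma theorem, the Laplace--Beltrami operator}

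\begin{abstract}
We give a short proof of Strahov's theorem which identifies the harmonic functions on
the branching graph of multiple partitions, with edge multiplicities depending on the Jack
parameter, with the probability measures on the generalized Thoma set.
Two properties of the Jack basis are used: the one-box Pieri rule and the second order
differential equation. A computation of the highest order term of an iterated commutator
replaces the theory of shifted Jack polynomials and the formula for the dimensions of
skew diagrams. The one-component case is not assumed, so the theorems of Thoma, of Kingman,
and of Kerov, Okounkov, and Olshanski are obtained by the same argument.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns nonnegative harmonic functions on graphs whose vertices are Young
diagrams or tuples of Young diagrams. Two classical problems lead to such functions.
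One is to find the characters of the infinite symmetric group. It was solved by
Thoma \cite{Thoma}, and later by Vershik and Kerov \cite{VK}, Okounkov \cite{Okounkov},
and Bufetov and Gorin \cite{BG}, among others. The other comes from population genetics,
and is to find all partition structures. It was solved by Kingman \cite{Kingman}.
Kerov, Okounkov, and Olshanski \cite{KOO} placed the two answers in one family, by
describing the harmonic functions on the Young graph with edge multiplicities depending on
the Jack parameter $\theta$.

Strahov \cite{Strahov} attached to each finite group $G$ a graph $\Gamma_{\theta}(G)$ of
multiple partitions. For $\theta=1$ it encodes the branching of representations of the
wreath products of $G$ with the symmetric groups, a case settled by Hora and Hirai
\cite{HH}, and for $\theta=0$ it governs multiple partition structures. The main result of
Ref.~\cite{Strahov} (Theorem 3.4 there, Theorem \ref{MAIN} below) is an integral
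representation of the harmonic functions on $\Gamma_{\theta}(G)$.

The difficulty in this theorem is the asymptotics of the Martin kernel, a ratio of two
weighted numbers of paths. In Refs.~\cite{KOO,Strahov} the kernel is first computed exactly.
This requires the shifted Jack polynomials, the identification of their highest terms, and
the dimension formula of Okounkov and Olshanski \cite{OO}.

Here we show that the exact computation can be omitted. Let $\CC_r$ be the operator which
multiplies the Jack function $P_{\lambda}$ by $r$ times the sum of the $(r-1)$th powers of
the $\theta$-contents of $\lambda$. Then
\begin{equation}\label{Idea}
[\ldots[[\CC_r,\underbrace{p_1],p_1],\ldots,p_1}_{r\ \text{times}}]=r!\,p_r,
\end{equation}
where the power sums act by multiplication. To prove (\ref{Idea}) one only has to
follow the highest order term of a differential operator, and this term does not involve
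$\theta$. The binomial theorem turns (\ref{Idea}) into the asymptotics of the Martin kernel.
The remaining terms are never computed, since the trivial bound on the kernel shows that
they are negligible. The argument is the same for every $G$ and every $\theta\geq 0$.
It gives the remainder $O(1/n)$, where Refs.~\cite{KOO,Strahov} state $O(1/\sqrt{n})$.

Section \ref{SectionGraph} contains the definitions, the statement of the theorem, and a
comparison with earlier work. In Section \ref{SectionContent} we prove (\ref{Idea}),
together with three elementary facts about the generalized Thoma set.
The theorem is deduced in Section \ref{SectionProof}.

\section{The branching graph $\Gamma_{\theta}(G)$. The representation theorem}
\label{SectionGraph}

\subsection{The Jack symmetric functions}\label{SectionJack}
Our notation for Young diagrams and symmetric functions is that of Macdonald
\cite{Macdonald}. Fix $\theta\geq 0$. The \textit{$\theta$-content} of the box
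$\Box=(i,j)$ in row $i$ and column $j$ is
$$
c(\Box)=(j-1)-\theta(i-1).
$$
We write $\mu\nearrow\lambda$ if $\lambda$ consists of $\mu$ and one more box,
denoted by $\lambda/\mu$.

Let $\Sym=\R[p_1,p_2,\ldots]$ be the algebra of symmetric functions, and let
$P_{\lambda}\in\Sym$ be the Jack function with parameter $\theta$ (Macdonald's parameter is
$1/\theta$). For $\theta=0$ this is the monomial symmetric function.
The $P_{\lambda}$ form a basis of $\Sym$, each $P_{\lambda}$ is homogeneous of degree
$|\lambda|$, and $P_{\emptyset}=1$. We need two standard facts about this basis.

The first is the Pieri rule
\begin{equation}\label{Pieri}
p_1P_{\mu}=\sum_{\lambda:\;\mu\nearrow\lambda}\chi_{\theta}(\mu,\lambda)P_{\lambda},
\qquad \chi_{\theta}(\mu,\lambda)>0,
\end{equation}
see Macdonald \cite{Macdonald}, Chapter VI, (6.24) and (10.10).
The numbers $\chi_{\theta}(\mu,\lambda)$ are the \textit{Jack edge multiplicities}.
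Their explicit form will play no role.

The second is the differential equation. For $N\geq 1$ put
$\partial_i=\partial/\partial x_i$ and
\begin{equation}\label{DN}
D_N=\frac12\sum_{i=1}^Nx_i^2\partial_i^2
+\theta\sum_{i\neq j}\frac{x_ix_j}{x_i-x_j}\,\partial_i.
\end{equation}
Then
\begin{equation}\label{Eigen}
D_NP_{\lambda}(x_1,\ldots,x_N)
=\Bigl(\sum_{\Box\in\lambda}c(\Box)\Bigr)P_{\lambda}(x_1,\ldots,x_N),
\end{equation}
both sides being zero if $\lambda$ has more than $N$ rows. For $\theta>0$ this is
Theorem 3.1 in Stanley \cite{Stanley}, whose Laplace--Beltrami operator equals
$\theta^{-1}D_N+(N-1)\sum_ix_i\partial_i$. For $\theta=0$ both (\ref{Pieri}) and
(\ref{Eigen}) are seen directly on monomials.

\subsection{The graph and its harmonic functions}
Let $G$ be a finite group whose irreducible representations have dimensions
$d_1,\ldots,d_k$. Denote by $\Y_n^{(k)}$ the set of \textit{multiple partitions} of $n$,
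that is, of $k$-tuples $\Lambda=(\lambda^{(1)},\ldots,\lambda^{(k)})$ of Young diagrams
with $|\Lambda|=|\lambda^{(1)}|+\ldots+|\lambda^{(k)}|=n$.
The only element of $\Y_0^{(k)}$ is denoted by $\emptyset$.

The $n$th level of the graph $\Gamma_{\theta}(G)$ is $\Y_n^{(k)}$. There is an edge
$\tLambda\nearrow\Lambda$ from $\tLambda=(\mu^{(1)},\ldots,\mu^{(k)})$ to $\Lambda$
when $\mu^{(l)}\nearrow\lambda^{(l)}$ for one index $l$ and the other components agree.
This edge has multiplicity
$$
\Upsilon_{\theta}(\tLambda,\Lambda)=d_l\,\chi_{\theta}(\mu^{(l)},\lambda^{(l)}).
$$

\begin{defn}
A \textit{harmonic function} on $\Gamma_{\theta}(G)$ is a nonnegative function $\varphi$ on
the vertices such that $\varphi(\emptyset)=1$ and, for every vertex $\tLambda$,
\begin{equation}\label{Harmonic}
\varphi(\tLambda)=\sum_{\Lambda:\;\tLambda\nearrow\Lambda}
\Upsilon_{\theta}(\tLambda,\Lambda)\varphi(\Lambda).
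\end{equation}
\end{defn}

Consider the graded algebra $\A=\Sym^{\otimes k}=\bigoplus_{m\geq 0}\A_m$. It is freely
generated by the elements $p_{r,l}$ (the power sum $p_r$ placed in the $l$th factor). Set
$$
u=p_{1,1}+\ldots+p_{1,k},\qquad
F_{\Lambda}=\bigotimes_{l=1}^kd_l^{-|\lambda^{(l)}|}P_{\lambda^{(l)}}.
$$
The $F_{\Lambda}$ with $|\Lambda|=m$ form a basis of $\A_m$, and (\ref{Pieri}) gives
\begin{equation}\label{BigPieri}
uF_{\tLambda}=\sum_{\Lambda:\;\tLambda\nearrow\Lambda}
\Upsilon_{\theta}(\tLambda,\Lambda)F_{\Lambda}.
\end{equation}

\subsection{Representation of harmonic functions}
A point of the \textit{generalized Thoma set} $\Omega(G)$ is a collection
$\omega=(\alpha^{(l)},\beta^{(l)},\delta^{(l)})_{l=1}^k$ of sequences
$\alpha^{(l)}_1\geq\alpha^{(l)}_2\geq\ldots\geq 0$,
$\beta^{(l)}_1\geq\beta^{(l)}_2\geq\ldots\geq 0$ and numbers $\delta^{(l)}$ such that
$$
\sum_{i=1}^{\infty}\bigl(\alpha_i^{(l)}+\beta_i^{(l)}\bigr)\leq\delta^{(l)}
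\quad(1\leq l\leq k),\qquad \delta^{(1)}+\ldots+\delta^{(k)}=1.
$$
Put $\Omega_{\theta}=\Omega(G)$ for $\theta>0$, and let $\Omega_0$ be the subset of
$\Omega(G)$ on which all $\beta_i^{(l)}$ vanish. Under coordinatewise convergence
$\Omega_{\theta}$ is a closed subset of a countable product of copies of $[0,1]$, hence a
compact metrizable space. Measures on it are understood to be Borel.

Let $f\mapsto f^{o}$ be the unital homomorphism from $\A$ to the algebra of functions on
$\Omega(G)$ for which
\begin{equation}\label{Extended}
p_{1,l}^{o}(\omega)=\delta^{(l)},\qquad
p_{r,l}^{o}(\omega)=\sum_{i=1}^{\infty}\bigl(\alpha_i^{(l)}\bigr)^r
+(-\theta)^{r-1}\sum_{j=1}^{\infty}\bigl(\beta_j^{(l)}\bigr)^r\quad(r\geq 2).
\end{equation}
The image of $P_{\lambda^{(l)}}$, placed in the $l$th factor, is the
\textit{$\theta$-extended Jack function} $P^{o}_{\lambda^{(l)}}(\omega;\theta)$.

\begin{thm}[Strahov \cite{Strahov}, Theorem 3.4]\label{MAIN}
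Let $G$ be a finite group and $\theta\geq 0$. Put
$$
\mathbb{K}_{\theta}(\Lambda,\omega)=F_{\Lambda}^{o}(\omega)
=\prod_{l=1}^k\frac{1}{d_l^{|\lambda^{(l)}|}}P^{o}_{\lambda^{(l)}}(\omega;\theta).
$$
Then the formula
\begin{equation}\label{Representation}
\varphi(\Lambda)=\int_{\Omega_{\theta}}\mathbb{K}_{\theta}(\Lambda,\omega)\,\PP(d\omega)
\end{equation}
defines a bijection from the probability measures $\PP$ on $\Omega_{\theta}$ onto the
harmonic functions $\varphi$ on $\Gamma_{\theta}(G)$.
\end{thm}

We prove Theorem \ref{MAIN} in Section \ref{SectionProof}. Apart from the facts in
Section \ref{SectionJack}, the proof uses only basic analysis: the Stone--Weierstrass theorem,
and the weak compactness of the set of probability measures on a compact metric space.

\subsection{Remarks on Theorem \ref{MAIN} and related works}

\subsubsection{The case $\theta=0$}
Theorem 3.4 of Ref.~\cite{Strahov} is worded with $\Omega(G)$ for all $\theta$. At $\theta=0$
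the functions (\ref{Extended}) do not depend on $\beta$. Two points differing only in $\beta$
then give the same harmonic function, so uniqueness on $\Omega(G)$ fails and one has to pass
to $\Omega_0$. The same replacement is made in Section 8.3 of Ref.~\cite{Strahov}, in the
application to multiple partition structures. The other two assertions (every harmonic
function has a representing measure, and every measure gives a harmonic function) hold on the
whole of $\Omega(G)$. They follow from Theorem \ref{MAIN}, because setting $\beta=0$
retracts $\Omega(G)$ onto $\Omega_0$ and preserves $\mathbb{K}_0$.

\subsubsection{Other proofs}
For $k=1$ and $\theta>0$ the statement is Theorem B of Kerov, Okounkov, and Olshanski
\cite{KOO}. Strahov's proof extends their method, and quotes both the dimension formula
of Ref.~\cite{OO} and the asymptotics of shifted symmetric functions from Ref.~\cite{KOO}.
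One can also view $\Gamma_{\theta}(G)$, up to the factors $d_l$, as a product of $k$ Jack
graphs, and use the description of indecomposable harmonic functions on a product due to
Safonkin \cite{Safonkin}, Proposition A.4 (see also Nikitin and Safonkin \cite{NS},
Theorem 3.3). Such a reduction leaves all the difficulty in the case $k=1$.
Matveev \cite{Matveev} classified the Macdonald-positive specializations without shifted
polynomials, by removing the poles and zeros of a generating function and then carrying out
a considerably longer combinatorial analysis. The proofs in
Refs.~\cite{Thoma,VK,Okounkov,BG,HH} treat $\theta=1$.

\subsubsection{What is borrowed}
The passage from the asymptotics of the Martin kernel to an integral representation is the
method of Vershik and Kerov \cite{VK}, in the form used in Refs.~\cite{KOO,Strahov}.
Propositions \ref{PropDense} and \ref{PropApprox} are standard parts of that method, and we
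include their proofs. The splitting of a diagram by the sign of the $\theta$-content, and the
summation along rows and columns in Proposition \ref{PropContents}, come from Section 7 of
Ref.~\cite{KOO}.

Operators whose eigenvalues are power sums of contents were studied by Lascoux and Thibon
\cite{LT} for $\theta=1$, and by Thibon \cite{Thibon2} for general $\theta$. Thibon
\cite{Thibon1} also relates operators of this kind to the products $fp_1^{n-m}$ which appear
below. Commuting the Laplace--Beltrami operator with $p_1$ in order to insert contents into
the Pieri rule is a known device, see Lassalle \cite{Lassalle}, and equation (\ref{FirstStep})
below is one of the basic relations in the algebra of Schiffmann and Vasserot \cite{SV}.
Terminating series of iterated commutators also occur in Knop's work \cite{Knop} on
interpolation polynomials. We therefore claim no priority for identity (\ref{Idea}) as such.
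What we have not found in the literature is the observation that its derivation from highest
order terms, combined with the bound (\ref{TrivialBound}), is enough to determine the boundary.

\section{The content operators and the asymptotics of their eigenvalues}
\label{SectionContent}

\subsection{The content operators}
For $r\geq 1$ set
$$
C_r(\lambda)=r\sum_{\Box\in\lambda}c(\Box)^{r-1},
$$
with $0^0=1$, so that $C_1(\lambda)=|\lambda|$. Define linear operators $\CC_{r,l}$ on $\A$ by
$$
\CC_{r,l}F_{\Lambda}=C_r(\lambda^{(l)})F_{\Lambda}.
$$
We identify an element of $\A$ with the operator of multiplication by it. For any linear
operator $X$ on $\A$ write
$$
\LL X=[X,u]=Xu-uX.
$$

\begin{prop}\label{PropCommutator}
We have $\LL^r\CC_{r,l}=r!\,p_{r,l}$.
\end{prop}
\begin{proof}
If $X$ acts only in the $l$th tensor factor, then $\LL X=[X,p_{1,l}]$, and this operator again
acts only in that factor. So we may work in $\Sym$, with $u=p_1$ and
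$\CC_rP_{\lambda}=C_r(\lambda)P_{\lambda}$.

Put $D=\frac12\CC_2$, $B_0=p_1$, and $B_{s+1}=[D,B_s]$. When $\mu\nearrow\lambda$, the
eigenvalues of $D$ on $P_{\lambda}$ and $P_{\mu}$ differ by $c(\lambda/\mu)$. Hence
(\ref{Pieri}) and induction on $s$ give
$$
B_sP_{\mu}=\sum_{\lambda:\;\mu\nearrow\lambda}c(\lambda/\mu)^s
\chi_{\theta}(\mu,\lambda)P_{\lambda}.
$$
Since $C_r(\lambda)-C_r(\mu)=r\,c(\lambda/\mu)^{r-1}$, it follows that
\begin{equation}\label{FirstStep}
\LL\CC_r=rB_{r-1}.
\end{equation}
It remains to show that $\LL^sB_s=s!\,p_{s+1}$ for $s\geq 0$.

A symmetric function is determined by its restrictions to $N$ variables, $N=1,2,\ldots$.
By (\ref{Eigen}), restriction intertwines $D$ with $D_N$. It therefore intertwines $B_s$ with
the differential operator $B_{s,N}$, with rational coefficients, defined by
$B_{0,N}=x_1+\ldots+x_N$ and $B_{s+1,N}=[D_N,B_{s,N}]$. We claim that
\begin{equation}\label{Symbol}
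B_{s,N}=\sum_{i=1}^Nx_i^{s+1}\partial_i^s+(\text{terms of order less than } s).
\end{equation}
This is clear for $s=0$. The commutator of differential operators of orders $a$ and $b$ has
order at most $a+b-1$. So, in passing from $s$ to $s+1$, neither the first order part of
(\ref{DN}) nor the lower terms of (\ref{Symbol}) contribute in order $s+1$. Operators in
different variables commute, and in one variable
$$
\Bigl[\tfrac12x^2\partial^2,\;x^{s+1}\partial^s\Bigr]
=(s+1)x^{s+2}\partial^{s+1}-s\,x^{s+2}\partial^{s+1}
+(\text{terms of order at most } s).
$$
This proves (\ref{Symbol}).

Finally, the map $X\mapsto[X,x_1+\ldots+x_N]$ lowers the order of a differential operator,
kills operators of order zero, and takes $a(x)\partial_i^j$ to $j\,a(x)\partial_i^{j-1}$.
Applied $s$ times to (\ref{Symbol}), it gives $s!\sum_ix_i^{s+1}$, as required.
\end{proof}

\begin{cor}\label{CorExpansion}
Let $f=p_{r_1,l_1}\cdots p_{r_q,l_q}$, $X=\CC_{r_1,l_1}\cdots\CC_{r_q,l_q}$, and
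$m=r_1+\ldots+r_q$. There are elements $g_j\in\A_j$, $0\leq j\leq m$, with $g_m=m!\,f$,
such that for all $n\geq m$
\begin{equation}\label{Expansion}
X(u^n)=\sum_{j=0}^m\binom{n}{j}u^{n-j}g_j.
\end{equation}
\end{cor}
\begin{proof}
The map $\LL$ is a derivation which kills multiplication operators, so
$\LL^{r+1}\CC_{r,l}=0$. Thus only one term survives in the Leibniz formula for $\LL^mX$:
$$
\LL^mX=\frac{m!}{r_1!\cdots r_q!}\prod_{i=1}^q\LL^{r_i}\CC_{r_i,l_i}=m!\,f,
\qquad\text{and so}\qquad \LL^{m+1}X=0.
$$
Right multiplication by $u$ is the sum of left multiplication by $u$ and of $\LL$, and these
two maps commute. By the binomial theorem,
$Xu^n=\sum_{j=0}^m\binom{n}{j}u^{n-j}\LL^jX$ as operators. Apply both sides to $1\in\A$, and
put $g_j=(\LL^jX)(1)$. The operator $\LL^jX$ raises degrees by $j$, so $g_j\in\A_j$.
\end{proof}

\subsection{Functions on the generalized Thoma set}

\begin{prop}\label{PropDense}
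The functions $f^{o}$, $f\in\A$, are continuous on $\Omega_{\theta}$, and form a dense
subalgebra of $C(\Omega_{\theta})$.
\end{prop}
\begin{proof}
Monotonicity gives $\alpha_i^{(l)},\beta_i^{(l)}\leq 1/i$. So the series in (\ref{Extended})
converge uniformly, which proves continuity. By the Stone--Weierstrass theorem it remains to
recover $\omega\in\Omega_{\theta}$ from the numbers $p_{r,l}^{o}(\omega)$. We have
$\delta^{(l)}=p_{1,l}^{o}(\omega)$. For $s\geq 0$ the number $p_{s+2,l}^{o}(\omega)$ is the
$s$th moment of the finite signed measure
$$
\sum_i\bigl(\alpha_i^{(l)}\bigr)^2\bigl\langle\alpha_i^{(l)}\bigr\rangle
-\theta\sum_j\bigl(\beta_j^{(l)}\bigr)^2\bigl\langle-\theta\beta_j^{(l)}\bigr\rangle
$$
on $[-\theta,1]$, where $\langle x\rangle$ is the unit mass at $x$. A finite signed measure on
a compact interval is determined by its moments. Its atoms to the right of zero give the
nonzero $\alpha_i^{(l)}$ with their multiplicities. If $\theta>0$, its atoms to the left of
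zero give the nonzero $\beta_j^{(l)}$ in the same way.
\end{proof}

\subsection{Multiple partitions as points of $\Omega_{\theta}$}
Let $\Lambda\in\Y_n^{(k)}$, $n\geq 1$. Denote by $a_i^{(l)}$ the number of boxes with
$c(\Box)>0$ in row $i$ of $\lambda^{(l)}$. If $\theta>0$, denote by $b_j^{(l)}$ the number of
boxes with $c(\Box)\leq 0$ in column $j$ of $\lambda^{(l)}$, and if $\theta=0$ put
$b_j^{(l)}=0$. Moving a box up does not decrease its content, and moving it to the left
decreases its content. Hence both sequences are nonincreasing. Their total sum is at most
$|\lambda^{(l)}|$, so the formulae
$$
\alpha_i^{(l)}=\frac{a_i^{(l)}}{n},\qquad \beta_j^{(l)}=\frac{b_j^{(l)}}{n},\qquad
\delta^{(l)}=\frac{|\lambda^{(l)}|}{n}
$$
define a point $\omega_{\Lambda}\in\Omega_{\theta}$.

\begin{prop}\label{PropApprox}
For every $\omega\in\Omega_{\theta}$ there are multiple partitions $\Lambda_1,\Lambda_2,\ldots$
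such that $|\Lambda_t|\to\infty$ and $\omega_{\Lambda_t}\to\omega$.
\end{prop}
\begin{proof}
We construct each component $\lambda$ of $\Lambda_t$ separately, and omit the index $l$. Put
$\gamma_t=\delta-\sum_{i\leq t}(\alpha_i+\beta_i)\in[0,1]$. Take a $t\times t$ square. For
$i,j\leq t$, attach $\lfloor t^3\alpha_i+t^2\gamma_t\rfloor$ boxes to its $i$th row and
$\lfloor t^3\beta_j\rfloor$ boxes to its $j$th column. The result is a Young diagram with
$t^3\delta+O(t^2)$ boxes, so $|\Lambda_t|=t^3+O(t^2)$.

Row $i$ has at most $\theta(i-1)+1$ boxes with $c(\Box)\leq 0$. If $\theta>0$, column $j$ has
at most $(j-1)/\theta+1$ boxes with $c(\Box)>0$. Therefore $a_i=t^3\alpha_i+O(t^2)$ and
$b_j=t^3\beta_j+O(t)$ for fixed $i$ and $j$ (for $\theta=0$ we have $b_j=\beta_j=0$).
Dividing by $|\Lambda_t|$ gives the convergence of each coordinate.
\end{proof}

\subsection{Asymptotics of the eigenvalues}

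\begin{prop}\label{PropContents}
For fixed $r$ and $l$, uniformly in $\Lambda\in\Y_n^{(k)}$,
$$
n^{-r}C_r(\lambda^{(l)})=p_{r,l}^{o}(\omega_{\Lambda})+O(1/n).
$$
\end{prop}
\begin{proof}
For $r=1$ there is no remainder. Let $r\geq 2$, and omit the index $l$. For an integer
$a\geq 1$ and $0\leq\varepsilon\leq 1$, comparison with an integral shows that
$r\sum_{h=0}^{a-1}(h+\varepsilon)^{r-1}$ lies between $(a-1)^r$ and $(a+1)^r$. So this sum
differs from $a^r$ by at most $2^ra^{r-1}$.

Along row $i$ the contents start from a nonpositive value and increase in steps of $1$. Hence
the positive ones are $h+\varepsilon$, $0\leq h<a_i$, for some $\varepsilon\in[0,1]$ depending
on $i$. Down column $j$ the contents start from a nonnegative value and decrease in steps of
$\theta$. Hence for $\theta>0$ the nonpositive ones are $-\theta(h+\varepsilon)$,
$0\leq h<b_j$, for some $\varepsilon\in[0,1]$ depending on $j$. For $\theta=0$ the nonpositive
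contents are zero and contribute nothing. Summing over the rows and columns we get
$$
\Bigl|C_r(\lambda)-\sum_ia_i^r-(-\theta)^{r-1}\sum_jb_j^r\Bigr|
\leq 2^r\Bigl(\sum_ia_i^{r-1}+\theta^{r-1}\sum_jb_j^{r-1}\Bigr).
$$
The right-hand side is at most $2^r(1+\theta^{r-1})n^{r-1}$.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}\label{SectionProof}

\subsection{The Martin kernel}
The weight of an upward path in $\Gamma_{\theta}(G)$ is the product of the multiplicities of
its edges. Let $\DIM_{\theta}(\tLambda,\Lambda)$ be the total weight of the paths from
$\tLambda$ to $\Lambda$, and put $\DIM_{\theta}(\Lambda)=\DIM_{\theta}(\emptyset,\Lambda)>0$.
For $\tLambda\in\Y_m^{(k)}$ and $n\geq m$, iteration of (\ref{BigPieri}) gives
\begin{equation}\label{Powers}
u^{n-m}F_{\tLambda}=\sum_{\Lambda\in\Y_n^{(k)}}\DIM_{\theta}(\tLambda,\Lambda)F_{\Lambda},
\qquad
u^n=\sum_{\Lambda\in\Y_n^{(k)}}\DIM_{\theta}(\Lambda)F_{\Lambda}.
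\end{equation}
For $f\in\A_m$ and $n\geq m$ define the numbers $K(f,\Lambda)$, linear in $f$, by
\begin{equation}\label{Kernel}
u^{n-m}f=\sum_{\Lambda\in\Y_n^{(k)}}K(f,\Lambda)\DIM_{\theta}(\Lambda)F_{\Lambda}.
\end{equation}
Thus $K(F_{\tLambda},\Lambda)=\DIM_{\theta}(\tLambda,\Lambda)/\DIM_{\theta}(\Lambda)$ is the
\textit{Martin kernel} of the graph. The paths from $\emptyset$ to $\Lambda$ which pass through
$\tLambda$ have total weight
$\DIM_{\theta}(\tLambda)\DIM_{\theta}(\tLambda,\Lambda)\leq\DIM_{\theta}(\Lambda)$. Hence
\begin{equation}\label{TrivialBound}
0\leq K(F_{\tLambda},\Lambda)\leq\frac{1}{\DIM_{\theta}(\tLambda)}.
\end{equation}
By linearity, $K(f,\Lambda)$ is a bounded function of $\Lambda$ for each fixed homogeneous $f$.

\subsection{Asymptotics of the Martin kernel}

\begin{prop}\label{PropMartin}
For fixed $f\in\A_m$, as $n\to\infty$, uniformly in $\Lambda\in\Y_n^{(k)}$,
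$$
K(f,\Lambda)=f^{o}(\omega_{\Lambda})+O(1/n).
$$
\end{prop}
\begin{proof}
By linearity we may take $f=p_{r_1,l_1}\cdots p_{r_q,l_q}$. Compare the coefficients of
$F_{\Lambda}$ on the two sides of (\ref{Expansion}), using (\ref{Powers}) on the left and
(\ref{Kernel}) on the right. After division by $\DIM_{\theta}(\Lambda)$ we obtain
$$
\prod_{i=1}^qC_{r_i}(\lambda^{(l_i)})=\sum_{j=0}^m\binom{n}{j}K(g_j,\Lambda)
=n^mK(f,\Lambda)+O(n^{m-1}).
$$
The last equality holds because $g_m=m!\,f$ and all the $K(g_j,\Lambda)$ are bounded.
On the other hand, Proposition \ref{PropContents} and the boundedness of the functions
$p_{r,l}^{o}$ show that the product on the left is $n^mf^{o}(\omega_{\Lambda})+O(n^{m-1})$.
\end{proof}

\subsection{Existence and uniqueness of the representing measure}
Let $\varphi$ be harmonic, and let $\Phi$ be the linear functional on $\A$ with
$\Phi(F_{\Lambda})=\varphi(\Lambda)$. By (\ref{Harmonic}) and (\ref{BigPieri}) we have
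$\Phi(uf)=\Phi(f)$ for all $f$. In particular $\Phi(u^n)=1$, so (\ref{Powers}) shows that
$$
\PP_n=\sum_{\Lambda\in\Y_n^{(k)}}\DIM_{\theta}(\Lambda)\varphi(\Lambda)\,
\langle\omega_{\Lambda}\rangle
$$
is a probability measure on $\Omega_{\theta}$. Applying $\Phi$ to (\ref{Kernel}) and using
Proposition \ref{PropMartin}, we find for each homogeneous $f$
$$
\Phi(f)=\sum_{\Lambda\in\Y_n^{(k)}}K(f,\Lambda)\DIM_{\theta}(\Lambda)\varphi(\Lambda)
=\int_{\Omega_{\theta}}f^{o}(\omega)\,\PP_n(d\omega)+O(1/n).
$$
Since $\Omega_{\theta}$ is compact and metrizable, a subsequence of $(\PP_n)$ converges weakly
to a probability measure $\PP$. The functions $f^{o}$ are continuous, so
$\Phi(f)=\int f^{o}\,d\PP$. For $f=F_{\Lambda}$ this is (\ref{Representation}).

The $F_{\Lambda}$ span $\A$, so (\ref{Representation}) determines $\int f^{o}\,d\PP$ for all
$f\in\A$. By Proposition \ref{PropDense} it determines $\PP$.

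\subsection{Every probability measure gives a harmonic function}
Fix $\omega\in\Omega_{\theta}$. We have $F_{\emptyset}^{o}(\omega)=1$ and
$u^{o}(\omega)=\sum_l\delta^{(l)}=1$. Applying the homomorphism $f\mapsto f^{o}(\omega)$ to
(\ref{BigPieri}), we see that the function $\Lambda\mapsto F_{\Lambda}^{o}(\omega)$ satisfies
(\ref{Harmonic}). To see that it is nonnegative, choose $\Lambda_t$ as in Proposition
\ref{PropApprox}. Continuity, Proposition \ref{PropMartin}, and (\ref{TrivialBound}) give
$$
F_{\Lambda}^{o}(\omega)=\lim_{t\to\infty}F_{\Lambda}^{o}(\omega_{\Lambda_t})
=\lim_{t\to\infty}K(F_{\Lambda},\Lambda_t)\geq 0.
$$
Thus $\mathbb{K}_{\theta}(\cdot,\omega)$ is harmonic for every $\omega\in\Omega_{\theta}$.
The sums in (\ref{Harmonic}) are finite, so its integral against any probability measure is
harmonic too. Theorem \ref{MAIN} follows. \qed

\end{document}
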